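\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\go}{\mathsf{go}}
\newcommand{\stp}{\mathsf{stop}}

\title{Markov Persuasion Processes:\\ A Short Proof of the Regret--Violation Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{Markov persuasion process} (MPP), a sender reveals information to myopic receivers whose actions drive a Markovian environment. Bacchiocchi et al.\ (2024) study how to learn an unknown MPP from partial feedback, with regret $\tO(T^\alpha)$ and violation of persuasiveness $\tO(T^{1-\alpha/2})$ for any $\alpha\in[1/2,1]$. We give a short proof of this trade-off, in which one non-increasing quantity controls the violation of every episode. The proof also improves the dependence on the size of the MPP. It requires the algorithm to keep its past constraints. Some repair is unavoidable, since we show that the violation bound stated for the original algorithm is false in its dependence on the number of states. Finally, we prove the matching lower bound at every confidence level.
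\end{abstract}

\section{Introduction}

\emph{Bayesian persuasion} \citep{KG} asks what a privately informed sender should reveal in order to steer the decision of a self-interested receiver. In applications such as recommendation platforms, decisions come one after another, and each changes the situation in which the next is made. \citet{Wu} model this by \emph{Markov persuasion processes} (MPPs), and show how to learn them when the receivers' rewards are known.

\citet{B} consider a sender who knows neither the dynamics nor the rewards. Their main theorem concerns \emph{partial} feedback, where only the rewards of played actions are observed. It states that their algorithm, Optimistic Persuasive Policy Search (\texttt{OPPS}), has \emph{regret} $\tO(T^\alpha)$ and \emph{violation} of persuasiveness $\tO(T^{1-\alpha/2})$ over $T$ episodes, for any $\alpha\in[1/2,1]$.\footnote{These are Theorems~3 and~4 of \citet{B}; Theorem~5 is their lower bound. All our comments refer to the arXiv version of 2024.}

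The violation is the hard part, because the persuasiveness of a recommendation depends on the rewards of actions that are \emph{not} played. The original analysis first runs two inductions over the layers of the MPP. It then treats exploration and exploitation separately, each with its own concentration argument for the visit counts of the alternative actions.

\subsection{Original Contributions}

We prove the trade-off without estimating how often any alternative action is visited. Let the \emph{width} of a state-outcome-action triplet be its confidence radius, multiplied by the largest probability that a feasible solution of the algorithm's linear program gives it. The proof consists of three observations.
\begin{enumerate}
\item The violation of a feasible solution is at most four times the sum of the widths.
\item Widths never increase.
\item When a triplet is explored, its width is at most the estimation error of the policy \emph{being played}. Such errors sum to $\tO(\sqrt n)$ over $n$ episodes.
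\end{enumerate}
Thus, the widths average $\tO(1/\sqrt n)$ over $n$ exploration episodes, and they can only be smaller afterwards. This gives violation $\tO(T/\sqrt n)$ for both phases at once. A coupling replaces the two inductions.

The second observation needs nested feasible sets, so we let \texttt{OPPS} keep the constraints of earlier episodes. We cannot prove the violation bound verbatim for the original algorithm, because it is false: Proposition~\ref{prop:counter} gives a counterexample. The regret bound holds with or without the change.

With the original exploration schedule, we obtain the stated rates for all $\alpha$, and the stated dependence on the size of the MPP whenever the exploration phase fits in the horizon. The same proof covers a schedule that explores one layer at a time. That schedule meets or improves the stated bounds for \emph{all} values of all parameters. We also prove the matching lower bound for every failure probability $\delta\in(0,1)$. The proof of the upper bounds uses neither the counterexample nor the lower bound.

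\subsection{Related Works}

\paragraph{Sequential Bayesian Persuasion}
The closest work is \citep{B}. The learning problem, the confidence bounds, and the optimistic exploration phase come from there, as does the idea of replacing a recommendation by the best response to it. The trade-off appears earlier in \citep{dark}, for tree-form problems, where it is shown to be tight for $\alpha\in[1/2,2/3]$. \citet{Gan} obtain $\tO(T^{2/3})$ regret for both players of a principal-agent problem through reward-free exploration. \citet{Turna} carry the two-phase approach of \texttt{OPPS} over to meta-learning.

\paragraph{Exploration with Confidence Bounds}
Our tools are known. Intersecting confidence sets to make widths monotone is used, for example, by \citet{Sui}. Bounding later uncertainty by its average over the exploration episodes is standard in reward-free learning \citep{Wang}. Lemma~\ref{lem:coupling} is a form of the simulation lemma \citep{KS}, and Lemmas~\ref{lem:clean} and~\ref{lem:sum} follow the usual analysis of optimistic algorithms \citep{JOA,RM}. We prove all of them below.

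\section{Preliminaries}

An episodic MPP has finite sets $X$ of states, $\Omega$ of outcomes, and $A$ of actions. The states form layers $X_0=\{x_0\},X_1,\dots,X_L=\{x_L\}$, with $L\ge1$. We write $z=(x,\omega,a)$ for a \emph{triplet}, and we let $Z_k:=X_k\times\Omega\times A$.

In episode $t\in[T]:=\{1,\dots,T\}$, the sender commits to a \emph{signaling policy} $\phi_t$, and the process starts from $x_0$. At a state $x\in X_k$ with $k<L$, the sender sees an outcome $\omega\sim\mu(\cdot|x)$ and recommends an action $a\sim\phi_t(\cdot|x,\omega)$. A new receiver plays $a$, and the process moves to a state of $X_{k+1}$ drawn from $P(\cdot|x,\omega,a)$.

Each triplet $z$ has a sender's reward and a receiver's reward in $[0,1]$. They are i.i.d.\ across episodes, with means $r_S(z)$ and $r_R(z)$. The sender knows none of $P,\mu,r_S,r_R$. Under \emph{partial} feedback, the sender observes the trajectory and the two rewards of each visited triplet.

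\section{The Learning Problem}

\subsection{Occupancy Measures in MPPs}

The \emph{occupancy measure} of a transition function, a prior, and a policy gives the probability $q(x,\omega,a,x')$ that an episode visits $(x,\omega,a)$ and moves to $x'$. We denote its marginals by $q(x,\omega,a)$, $q(x,\omega)$, and $q(x)$. It vanishes on $Z_L$, and we omit such triplets from sums.

We call \emph{flow} any non-negative vector $q(x,\omega,a,x')$, indexed by states in consecutive layers, that has unit mass in each layer and conserves mass at each intermediate state. By the chain rule, a flow is the occupancy measure of
\[
P^q(x'|z):=\frac{q(z,x')}{q(z)},\qquad
\mu^q(\omega|x):=\frac{q(x,\omega)}{q(x)},\qquad
\phi^q(a|x,\omega):=\frac{q(x,\omega,a)}{q(x,\omega)},
\]
however these distributions are chosen where the denominators vanish.

\subsection{Learning Objectives}

The receivers' total gain from best responding to the recommendations of a flow $q$ is
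\[
v(q):=\sum_{x,a}\ \max_{a'\in A}\sum_{\omega}q(x,\omega,a)\big(r_R(x,\omega,a')-r_R(x,\omega,a)\big).
\]
Every maximum is non-negative. We say that $q$ is \emph{persuasive at $x$} if the maxima associated with $x$ are zero, and \emph{persuasive} if $v(q)=0$. For example, the \emph{revealing} policy, which recommends an action maximizing $r_R(x,\omega,\cdot)$, is persuasive.

Let $q^*$ maximize $r_S^\top q:=\sum_z r_S(z)q(z)$ among the persuasive occupancy measures under the true $P$ and $\mu$. Let $q_t$ be the true occupancy measure of $\phi_t$. The \emph{regret} and the \emph{violation} are
\[
R_T:=\sum_{t\in[T]}r_S^\top(q^*-q_t),\qquad V_T:=\sum_{t\in[T]}v(q_t).
\]

\subsection{Confidence Bounds}

Given $\delta\in(0,1)$, we set
\[
\ell:=|X||\Omega||A|,\qquad \iota:=\ln(3T\ell/\delta),\qquad K:=|X|\sqrt{|\Omega||A|\,\iota}=\sqrt{|X|\,\ell\,\iota}.
\]
Let $\overline P_t,\overline\mu_t,\overline r_{S,t},\overline r_{R,t}$ be the empirical averages before episode $t$, equal to zero where there are no samples. Let $N_t(z)$ and $N_t(x)$ be the numbers of visits before episode $t$, replaced by $1$ when they are zero. We use the radii of \citet{B}: for $z\in Z_k$ and $x\in X_k$ with $k<L$,
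\[
\epsilon_t(z):=\sqrt{\frac{2|X_{k+1}|\ln(T\ell/\delta)}{N_t(z)}},\quad
\zeta_t(x):=\sqrt{\frac{2|\Omega|\ln(T|X|/\delta)}{N_t(x)}},\quad
\xi_t(z):=\min\Big\{1,\sqrt{\frac{\iota}{N_t(z)}}\Big\}.
\]
The \emph{clean event} $\cE$ is the event that, for all such $z,x$ and all $t\in[T]$,
\begin{gather*}
\|P(\cdot|z)-\overline P_t(\cdot|z)\|_1\le\epsilon_t(z),\qquad
\|\mu(\cdot|x)-\overline\mu_t(\cdot|x)\|_1\le\zeta_t(x),\\
|r_S(z)-\overline r_{S,t}(z)|\le\xi_t(z),\qquad |r_R(z)-\overline r_{R,t}(z)|\le\xi_t(z).
\end{gather*}
The \emph{estimation error} of the policy played in episode $t$ is
\[
e_t:=\sum_{z=(x,\omega,a)}q_t(z)\,\beta_t(z),\qquad
\beta_t(z):=\xi_t(z)+\min\{1,\epsilon_t(z)\}+\min\{1,\zeta_t(x)\}.
\]
The next two lemmas hold for every algorithm. They contain all the concentration that the upper bounds need.

\begin{lemma}\label{lem:clean}
The event $\cE$ has probability at least $1-5\delta$.
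\end{lemma}

\begin{lemma}\label{lem:sum}
With probability at least $1-\delta$, we have $\sum_{t\le\tau}e_t\le10K\sqrt\tau$ for all $\tau\in[T]$.
\end{lemma}

\section{The Partial Feedback Case}

\subsection{The \texttt{OPPS} Algorithm with Memory}\label{sec:alg}

In episode $t$, the linear program \texttt{Opt-Opt} of \citet{B} ranges over the set $\cF_t$ of flows $q$ such that
\begin{align}
&\|P^q(\cdot|z)-\overline P_t(\cdot|z)\|_1\le\epsilon_t(z)&&\text{if }q(z)>0,\label{c1}\\
&\|\mu^q(\cdot|x)-\overline\mu_t(\cdot|x)\|_1\le\zeta_t(x)&&\text{if }q(x)>0,\label{c2}\\
&\sum_\omega q(x,\omega,a)\Big((\overline r_{R,t}+\xi_t)(x,\omega,a)-(\overline r_{R,t}-\xi_t)(x,\omega,a')\Big)\ge0&&\text{for all }x,a,a'.\label{c3}
\end{align}
These constraints are local. Under $\cE$, in every episode, \eqref{c1} holds wherever $q$ uses the true transitions, \eqref{c2} holds wherever it uses the true prior, and \eqref{c3} holds wherever it is persuasive. In particular, $q^*$ belongs to every $\cF_t$.

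Algorithm~\ref{alg} explores $m$ sets of triplets, called \emph{targets}, in turn. We allow two choices: \emph{triplet targets}, which are the $m=\ell$ singletons, and \emph{layer targets}, which are the $m=L$ sets $Z_0,\dots,Z_{L-1}$. In both cases $L\le m\le\ell$, each target lies in one layer, and the targets cover $Z_0,\dots,Z_{L-1}$. The analysis uses nothing else about them.

\begin{algorithm}[ht]
\caption{Optimistic Persuasive Policy Search \emph{(with memory)}}\label{alg}
\begin{algorithmic}[1]
\Require $T$, $\delta\in(0,1)$, $\alpha\in[0,1]$, targets
\State $N\gets\lceil T^\alpha\rceil$, \ $n\gets\min\{T,N\ell\}$
\For{$t=1,\dots,T$}
\State Update the estimators and radii, and set $\cQ_t\gets\cF_1\cap\dots\cap\cF_t$\label{line:memory}
\If{$t\le n$}
\State $G_t\gets$ a target that has been selected least often
\State Pick $\widehat q_t\in\argmax_{q\in\cQ_t}\sum_{z\in G_t}q(z)\xi_t(z)$\label{line:explore}
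\Else
\State Pick $\widehat q_t\in\argmax_{q\in\cQ_t}(\overline r_{S,t}+\xi_t)^\top q$
\EndIf
\State Commit to $\phi_t\gets\phi^{\widehat q_t}$ (to any policy if $\cQ_t=\emptyset$) and observe partial feedback
\EndFor
\end{algorithmic}
\end{algorithm}

For a singleton target $\{z\}$, Line~\ref{line:explore} simply maximizes $q(z)$. Thus, the \emph{original} \texttt{OPPS} is Algorithm~\ref{alg} with triplet targets and with $\cQ_t\gets\cF_t$ in Line~\ref{line:memory}. With memory, each episode still solves a linear program of size polynomial in $\ell$ and $T$.

\subsection{Algorithm Analysis with Partial Feedback}

We first compare the flow $\widehat q_t$ that the algorithm plans with the occupancy measure $q_t$ that it obtains.

\begin{lemma}\label{lem:coupling}
Under $\cE$, for every $t\in[T]$ and $k<L$,
\[
\frac12\sum_{z\in Z_k}|\widehat q_t(z)-q_t(z)|\le e_t
\qquad\text{and}\qquad
\sum_{z\in Z_k}\widehat q_t(z)\xi_t(z)\le e_t .
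\]
\end{lemma}

Intuitively, a planned and a real trajectory can be kept together until an estimation error separates them. Optimism then gives the regret bound.

\begin{theorem}\label{thm:regret}
With probability at least $1-6\delta$, Algorithm~\ref{alg} attains
\[
R_T\le Ln+30LK\sqrt T .
\]
The same holds for the original \textnormal{\texttt{OPPS}}.
\end{theorem}

For the violation, we define the \emph{width} of a target $G$ and the \emph{total width} by
\[
w_t(G):=\max_{q\in\cQ_t}\sum_{z\in G}q(z)\xi_t(z),\qquad W_t:=\sum_G w_t(G).
\]

\begin{lemma}\label{lem:swap}
Under $\cE$, every $q\in\cQ_t$ satisfies $v(q)\le4W_t$.
\end{lemma}

The reason is that replacing the recommendations of \emph{one} layer by their best responses leads to another point of $\cQ_t$. Hence, the widths also measure the uncertainty about the receivers' deviations. Averaging the non-increasing sequence $W_t$ gives the main result.

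\begin{theorem}\label{thm:violation}
With probability at least $1-6\delta$, Algorithm~\ref{alg} attains both the bound of Theorem~\ref{thm:regret} and
\[
V_T\le 64\,mK\,\frac{T}{\sqrt n}.
\]
In particular, $R_T\le\tO(T^\alpha)$ and $V_T\le\tO(T^{1-\alpha/2})$ for every $\alpha\in[1/2,1]$.
\end{theorem}

\paragraph{Comparison with the Original Bounds}
\citet{B} state the following, with probabilities $1-7\delta$ and $1-9\delta$, respectively:
\begin{align}
R_T&\le\tO\Big(NL\ell+L^2|X|\sqrt{T|\Omega||A|\ln(1/\delta)}\Big),\label{old:R}\\
V_T&\le\tO\Big(\ell^{3/2}\sqrt{\ln(1/\delta)}\,\Big(|A|\frac{T}{\sqrt N}+|A|\sqrt N+L^2\sqrt T\Big)\Big).\label{old:V}
\end{align}
Theorem~\ref{thm:regret} implies \eqref{old:R}, and saves a factor $L$ in the second term. The bound of Theorem~\ref{thm:violation} is $64\sqrt\iota$ times the following quantity.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & $N\ell\le T$ & $N\ell>T$\\
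\midrule
Layer targets & $L\sqrt{|X|}\;T/\sqrt N$ & $L\sqrt{|X|\ell T}$\\[2pt]
Triplet targets & $\ell\sqrt{|X|}\;T/\sqrt N$ & $\ell^{3/2}\sqrt{|X|T}$\\
\bottomrule
\end{tabular}
\end{center}
Since $L\le|X|\le\ell$, layer targets always give \eqref{old:V}. Triplet targets give it whenever $N\ell\le T$. In the remaining case, where exploration never ends, they give it up to a factor $\sqrt{|X|}$.

\paragraph{The Role of Memory}
The original proof of \eqref{old:V} assumes that a state reached by $\phi_t$ can be reached equally often by an exactly persuasive policy. However, the way to that state may use recommendations that only satisfy \eqref{c3}. Without memory, these can be excluded for most of the exploration phase and admitted again later.

\begin{proposition}\label{prop:counter}
For every large integer $M$, there is an MPP with $|X|=M^3+50$, $|\Omega|=1$, $|A|=2$, and $L=25$ with the following property. For $T=M^{24}$, $\alpha=1/2$, $\delta=1/T$, and a suitable way of breaking ties, the original \textnormal{\texttt{OPPS}} has $V_T\ge M^{23}$ with probability greater than $9\delta$.
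\end{proposition}

For these parameters, \eqref{old:V} would give $V_T\le\tO(M^{22.5})$. We do not settle whether the original algorithm attains the rate $T^{1-\alpha/2}$ with a worse dependence on the size of the MPP.

\subsection{Lower Bound}

The trade-off cannot be improved, even by algorithms that only need to succeed with a small constant probability.

\begin{theorem}\label{thm:lower}
For every $\delta\in(0,1)$, there are $c>0$ and sets $X,\Omega,A$ such that the following holds. For every $\alpha\in[1/2,1]$, every $T$, and every algorithm, some MPP on these sets has
\[
\mathbb P\big(R_T\le cT^\alpha\ \text{ and }\ V_T\le cT^{1-\alpha/2}\big)<1-\delta .
\]
\end{theorem}

As in \citep{B}, the instances can be told apart only by playing an action that is costly for the sender. We use many instances rather than two in order to reach every $\delta$.

\appendix
\section*{Appendix}
\begin{itemize}
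\item Appendix~\ref{app:conf} proves the two concentration lemmas.
\item Appendix~\ref{app:main} proves the regret and violation bounds.
\item Appendices~\ref{app:lower} and~\ref{app:counter} give the lower bound and the counterexample.
\end{itemize}

\section{Confidence Bounds}\label{app:conf}

We use the Azuma--Hoeffding inequality in the following form. If $Y_1,\dots,Y_\tau\in[0,B]$ have conditional means $y_1,\dots,y_\tau$ given the past, then each of $\pm\sum_t(Y_t-y_t)$ exceeds $B\sqrt{\tau\lambda/2}$ with probability at most $e^{-\lambda}$.

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
With no samples, the errors are at most $1$ and the radii are at least $1$. Now draw in advance the i.i.d.\ samples of each state and triplet, and consider the first $j\in[T]$ of them.

If an empirical distribution on $d$ points has $1$-norm error above $\sqrt{2d\lambda/j}$, it overestimates the mass of some subset by more than $\sqrt{d\lambda/(2j)}$. For $\lambda\ge\ln2$, this has probability at most $2^de^{-d\lambda}\le2e^{-\lambda}$. A union bound gives $2\delta$ for the transitions and $2\delta$ for the priors. An empirical reward has error above $\sqrt{\iota/j}$ with probability at most $2e^{-2\iota}$, so the rewards contribute at most $4T\ell e^{-2\iota}\le\delta$.
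\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Let $Y_t\in[0,3L]$ be the sum of $\beta_t$ along the trajectory of episode $t$. Its conditional mean is $e_t$. Over the first $j$ visits to a state or triplet, the values $1/\sqrt{N_t}$ sum to at most $2\sqrt j$. Each layer is visited once per episode. By the Cauchy--Schwarz inequality, layer $k$ therefore contributes to $\sum_{t\le\tau}Y_t$ at most
\[
2\big(\sqrt\iota+\sqrt{2|X_{k+1}|\iota}\big)\sqrt{|Z_k|\tau}+2\sqrt{2|\Omega|\iota}\sqrt{|X_k|\tau}
\le(2+4\sqrt2)\sqrt{|X_k||X_{k+1}||\Omega||A|\,\iota\tau}.
\]
Since $\sum_k\sqrt{|X_k||X_{k+1}|}\le|X|$, we get $\sum_{t\le\tau}Y_t\le(2+4\sqrt2)K\sqrt\tau$. Except with probability $Te^{-\iota}\le\delta$, we also have $\sum_{t\le\tau}(e_t-Y_t)\le3L\sqrt{\tau\iota/2}\le3K\sqrt{\tau/2}$ for all $\tau\in[T]$. Finally, $2+4\sqrt2+3/\sqrt2<10$.
\end{proof}

\section{Partial Feedback}\label{app:main}

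\subsection{Occupancy Measures}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Run $\phi_t$ in the true model and in the model $(P^{\widehat q_t},\mu^{\widehat q_t})$, completed by the true distributions where it is undefined. By \eqref{c1}, \eqref{c2}, and $\cE$, the two priors at $x$ are within total variation distance $\min\{1,\zeta_t(x)\}$, and the two transitions from $z$ are within $\min\{1,\epsilon_t(z)\}$.

Couple each step maximally for as long as the two runs agree. They first disagree on the outcome at $x$ with probability at most $q_t(x)\min\{1,\zeta_t(x)\}$, and on the transition from $z$ with probability at most $q_t(z)\min\{1,\epsilon_t(z)\}$. These bounds sum to $e_t-\xi_t^\top q_t$, which therefore bounds the total variation distance between $\widehat q_t$ and $q_t$ on $Z_k$. Both claims follow, since $0\le\xi_t\le1$.
\end{proof}

The two theorems are proved on the events of Lemmas~\ref{lem:clean} and~\ref{lem:sum}, which hold together with probability at least $1-6\delta$.

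\subsection{Regret}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
Each of the first $n$ episodes costs at most $L$. With or without memory, $q^*\in\cQ_t$. Hence, for $t>n$,
\[
r_S^\top q^*\le(\overline r_{S,t}+\xi_t)^\top q^*\le(\overline r_{S,t}+\xi_t)^\top\widehat q_t
\le r_S^\top\widehat q_t+2\xi_t^\top\widehat q_t\le r_S^\top q_t+3Le_t,
\]
where the last step applies Lemma~\ref{lem:coupling} to each layer. Sum over $t$ and use Lemma~\ref{lem:sum}.
\end{proof}

\subsection{Violations}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Fix a layer $k<L$. For $x\in X_k$ and $a\in A$, let $b(x,a)$ attain the maximum in the definition of $v(q)$. Define a flow $q'$ as follows. It follows $q$ until the recommendation $a$ at a state $x\in X_k$ has been drawn, and recommends $b(x,a)$ instead. From then on, it uses the true transitions, the true priors, and the revealing policy.

We claim that $q'\in\cQ_t$. The constraints of the layers before $k$, and \eqref{c2} at layer $k$, are inherited from $q$. At $x\in X_k$, the flow $q'$ is persuasive, because for all $b,a'\in A$,
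\[
\sum_\omega q'(x,\omega,b)\big(r_R(x,\omega,b)-r_R(x,\omega,a')\big)
=\sum_{a:\,b(x,a)=b}\ \sum_\omega q(x,\omega,a)\big(r_R(x,\omega,b)-r_R(x,\omega,a')\big)\ge0 .
\]
Thus, each remaining constraint concerns a true transition, a true prior, or a state where $q'$ is persuasive. It holds in every episode, as noted in Section~\ref{sec:alg}.

By \eqref{c3} with $a'=b(x,a)$, and by $\cE$, layer $k$ contributes to $v(q)$ at most
\[
2\sum_{(x,\omega,a)\in Z_k}q(x,\omega,a)\Big(\xi_t(x,\omega,a)+\xi_t\big(x,\omega,b(x,a)\big)\Big)
=2\sum_{z\in Z_k}\big(q(z)+q'(z)\big)\xi_t(z)\le4\sum_{G\subseteq Z_k}w_t(G).
\]
Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:violation}]
Both $\cQ_t$ and $\xi_t$ shrink with $t$, so each $w_t(G)\in[0,1]$ is non-increasing. Moreover, for $s\le n$, the flow $\widehat q_s$ attains $w_s(G_s)$. By Lemma~\ref{lem:coupling}, $w_s(G_s)\le e_s$.

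Split $[n]$ into consecutive blocks of $m$ episodes, the last possibly shorter. A complete block selects each target once. Hence, outside the first block, $W_t$ is at most the sum of $e_s$ over the preceding block. In the first block $W_t\le m$, and its length is $\min\{m,n\}\le\sqrt{mn}\le K\sqrt n$. Since $W_t$ is non-increasing, its average over $[T]$ is at most its average over $[n]$. By Lemma~\ref{lem:sum},
\[
\sum_{t\le T}W_t\le\frac Tn\sum_{t\le n}W_t\le\frac Tn\Big(mK\sqrt n+m\sum_{s\le n}e_s\Big)\le11\,mK\frac T{\sqrt n}.
\]
Rewards lie in $[0,1]$, so Lemmas~\ref{lem:coupling} and~\ref{lem:swap} give
\[
v(q_t)\le v(\widehat q_t)+\sum_z|q_t(z)-\widehat q_t(z)|\le4W_t+2Le_t .
\]
Therefore $V_T\le44\,mKT/\sqrt n+20LK\sqrt T\le64\,mKT/\sqrt n$, as $L\le m$ and $n\le T$. The rates follow from $N\le n\le N\ell$.
\end{proof}

\section{Lower Bound}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
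Fix an integer $h\ge16$ with $2/h<1-\delta$. Let $c:=1/(8h(h+1))$ and $\gamma:=T^{-\alpha/2}/h$. We take $L=1$, uniformly distributed outcomes $0,\dots,h$, and actions $a_0,\dots,a_h$. The sender gets $0$ from $a_0$ and $1$ from every other action. For $j\ge1$, the receiver gets $1/2$ from $a_j$ under outcomes $0$ and $j$, and $0$ otherwise. In instance $I_0$, the receiver's reward from $a_0$ is Bernoulli, with mean $1/2-\gamma$ under outcome $0$ and mean $1/2$ otherwise. For $i\in[h]$, instance $I_i$ differs only in that this mean is $1/2+\gamma$ under outcome $i$.

In $I_i$, it is persuasive to recommend $a_i$ under outcome $0$ and $a_j$ under each outcome $j\ge1$. Hence, the regret equals $U:=\sum_t\frac1{h+1}\sum_\omega\phi_t(a_0|\omega)$. Let $D_j/(h+1)$ be the receiver's gain in episode $t$ from playing $a_0$ whenever $a_j$ is recommended. Then
\[
D_i\ge\gamma\phi_t(a_i|i)-\gamma\phi_t(a_i|0),\qquad
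D_j\ge\tfrac12\phi_t(a_j|i)-\gamma\phi_t(a_j|0)\quad\text{for }j\in[h]\setminus\{i\}.
\]
Since $(h+1)v(q_t)\ge\sum_{j\in[h]}\max\{0,D_j\}$, we obtain
\[
(h+1)v(q_t)\ge D_i+2\gamma\sum_{j\in[h]\setminus\{i\}}D_j\ge\gamma\big(1-\phi_t(a_0|i)-\phi_t(a_i|0)-2\gamma\big).
\]
If $U\le cT^\alpha$, then $\sum_t\phi_t(a_0|i)\le T/8$. If also $\sum_t\phi_t(a_i|0)\le T/2$, then $V_T\ge\gamma T/(4(h+1))=2cT^{1-\alpha/2}$. Thus, in $I_i$, the event in the theorem is contained in
\[
E_i:=\Big\{U\le cT^\alpha,\ \sum_t\phi_t(a_i|0)>T/2\Big\}.
\]
The events $E_1,\dots,E_h$ are disjoint, so some $E_i$ has probability at most $1/h$ in $I_0$.

Halt the interaction just before playing a policy that would bring the running sum defining $U$ above $cT^\alpha$. The halted history determines whether $E_i$ occurs, and it contains at most $cT^\alpha$ plays of $a_0$ in expectation. The Kullback--Leibler divergence of $\mathrm{Be}(1/2+\gamma)$ from $\mathrm{Be}(1/2)$ is at most $4\gamma^2$. By the chain rule, the divergence of the halted history in $I_i$ from that in $I_0$ is at most $4\gamma^2cT^\alpha=4c/h^2$. Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, shows that $E_i$ has probability at most $2/h<1-\delta$ in $I_i$.
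\end{proof}

\section{The Original Algorithm without Memory}\label{app:counter}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Here $N=M^{12}$, $\ell=2M^3+100$, and $\iota=\Theta(\ln M)$. Let $B_0:=N$ and, for $j\in[12]$,
\begin{gather*}
B_j:=M^{12-j},\qquad s_j:=M^2B_j,\qquad \sigma_j:=\sqrt{s_j/\iota},\qquad \Delta_j:=1/\sigma_j,\\
s_j':=s_j+\lceil\sigma_j^2\rceil,\qquad d_j:=400B_{j-1}=400s_j/M .
\end{gather*}
As $M\to\infty$, we have $\sigma_j\to\infty$ and $d_j=o(\sigma_j^2)$.

\medskip\noindent\emph{The instance.}
The actions are $\go$ and $\stp$. There is a path $y_0=x_0,y_1,\dots,y_{25}=x_L$, one sink in each of the layers $1,\dots,24$, and $M^3$ unreachable states in layer $1$. Both actions lead from $y_0$ to $y_1$, and $\go$ leads from $y_k$ to $y_{k+1}$. All other moves lead to the next sink, or to $x_L$ from layer $24$. The sender gets $1$ for $\go$ on the path and $0$ otherwise. We call $y_{2j}$ \emph{gate} $j$. There, the receiver gets exactly $1/2-\Delta_j$ for $\go$ and a $\mathrm{Be}(1/2)$ reward for $\stp$. All other receivers' rewards are $0$. A gate is \emph{open} if \eqref{c3} allows $\go$ there, and \emph{closed} otherwise.

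\medskip\noindent\emph{The bad event.}
Draw the rewards of $\stp$ at gate $j$ in advance, and let $S_j(i)$ be the sum of the first $i$ of them, minus $i/2$. Suppose that, for every $j$:
\begin{itemize}
\item[(a)] $|S_j(i)|\le0.9\sqrt{\iota i}$ for all $i\le T$;
\item[(b)] $S_j(i)\ge\sigma_j$ for $i\in[s_j,s_j+d_j]$, and $S_j(i)\le-2\sigma_j$ for $i\in[s_j',s_j'+d_j]$.
\end{itemize}
For one gate, (a) fails with probability at most $2Te^{-1.62\iota}\le\delta$. By Stirling's formula, $S_j(s_j)\in[2\sigma_j,3\sigma_j]$ with probability of order $\sigma_j/\sqrt{s_j}=\iota^{-1/2}$. The later increments are independent of this event. By the central limit theorem, $S_j(s_j')-S_j(s_j)\le-6\sigma_j$ with probability bounded away from zero. By Kolmogorov's maximal inequality, the walk moves by more than $\sigma_j$ within the $d_j$ steps after $s_j$, or after $s_j'$, with probability at most $d_j/(2\sigma_j^2)=o(1)$. So (b) has probability at least a constant times $\iota^{-1/2}$.

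The gates are independent. Hence, (a) and (b) hold at all gates with probability at least $c_0\iota^{-6}-12\delta$, for a constant $c_0>0$. This exceeds $9\delta$ for large $M$. We work on this event. By (a), $\cE$ holds, so \eqref{c3} always allows $\stp$, and it allows $\go$ away from the gates.

\medskip\noindent\emph{Open and closed gates.}
At gate $j$, the upper confidence bound of $\go$ is at least $1/2-\Delta_j$. After $i$ stops, the lower confidence bound of $\stp$ is at most $0$ if $i\le\iota$, and equals $1/2+(S_j(i)-\sqrt{\iota i})/i$ otherwise. For large $M$, this has three consequences.
\begin{enumerate}
\item If $i\le d_j$, the gate is open, by (a) and $0.1\sqrt{\iota/d_j}\ge\Delta_j$.
\item If $i\in[s_j,s_j+d_j]$ and $\go$ has been played at least $Ms_j$ times, the gate is closed. Indeed, the lower bound of $\stp$ is at least $1/2-\Delta_j+\Delta_j/(2\iota)$, while the upper bound of $\go$ is at most $1/2-\Delta_j+\Delta_j/\sqrt M$.
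\item If $i\in[s_j',s_j'+d_j]$, the gate is open, since $S_j(i)-\sqrt{\iota i}\le-\Delta_j(2\sigma_j^2+s_j)\le-\Delta_ji$.
\end{enumerate}

\noindent\emph{Breaking ties.}
The exploration phase consists of $N$ blocks of $\ell$ episodes. Call an episode \emph{free} if its target is at an unreachable state. Each block has $2M^3$ free episodes and $100$ others. In a free episode, the objective does not depend on the actions at $y_1,y_2,\dots$, so any allowed actions can be chosen there. At states to which $\widehat q_t$ gives no mass, we always choose allowed actions too.

We use the free episodes as follows. In blocks $B_j+1,\dots,2B_j$, they first pass gate $j$ a total of $Ms_j$ times, leaving the path at $y_{2j+1}$ if $j<12$. They then stop at gate $j$ until it has $s_j$ stops. In blocks $N-2B_j+1,\dots,N-B_j$, they stop at gate $j$ until it has $s_j'$ stops. These ranges are disjoint, and each has $2Ms_j$ free episodes, which is enough. A free episode with no task, or whose task is blocked by a closed gate, stops at $y_1$.

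We show by induction on $j$ that the tasks for gate $j$ are completed, that the gate is open in the first and last $B_j$ blocks, and that it is closed in blocks $2B_j+1,\dots,N-2B_j$. By the inductive hypothesis, the earlier gates are open during both ranges assigned to gate $j$. Moreover, gate $j$ is reachable in at most $4B_{j-1}$ blocks; for $j=1$, this is trivial. So the non-free episodes add at most $d_j$ stops to it, and the tasks for other gates add none. Its number of stops is therefore at most $d_j$ before the scheduled stops begin. It lies in $[s_j,s_j+d_j]$ between the two batches of scheduled stops, and in $[s_j',s_j'+d_j]$ after the second. Consequences 1--3 complete the induction, and show that all gates are open when exploration ends.

\medskip\noindent\emph{Exploitation.}
By then, each pair $(y_k,\go)$ has been played: at $y_0$ when it was the target, and elsewhere while passing gate $12$. Its optimistic sender's reward thus exceeds $1$, while that of every other pair is at most $1$. Hence, every optimal solution plays $\go$ along the whole path. No further stop occurs, and the gates stay open. Each remaining episode has violation at least $\Delta_{12}=\sqrt\iota/M$, so
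\[
V_T\ge(T-N\ell)\sqrt\iota/M\ge M^{23}. \qedhere
\]
\end{proof}

\end{document}
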